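\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.1cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}_m}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\ovQ{\overline{\Q}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\p{\mathfrak{p}}
\def\m{\mathrm{m}}
\def\ev{\mathrm{ev}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
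\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Logarithmic equidistribution of roots of a real point]
{Logarithmic equidistribution of the roots of a real point on an algebraic torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\beta$ be a point of $\G^d$ whose coordinates are multiplicatively independent real algebraic numbers. We prove that for every non-zero Laurent polynomial $P$ with algebraic coefficients, the average of $\log|P|$ over the solutions of $x^N=\beta$ tends to the Mahler measure of $P$. For power maps and such base points, this extends the archimedean case of a theorem of Szpiro and Tucker to all dimensions. As an application, we find the growth rate of the norms of the numbers $P(x)$ when $\beta$ is rational, and deduce a finiteness result for units. The main step is a lower bound $|P(x)|\geq\exp(-o(N^d))$, which improves on Liouville's inequality at every solution $x$.
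\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and background}

Let $\ovQ$ be the algebraic closure of $\Q$ in $\C$. For $\beta\in\G^d(\ovQ)$ and $N\geq1$, put
$$
\cX_N(\beta):=\{x\in\G^d(\ovQ): x_i^N=\beta_i \text{ for } 1\leq i\leq d\}.
$$
As $N\to\infty$, these sets equidistribute with respect to Haar measure on the compact torus $(S^1)^d$. Applications to integral points require the same statement for test functions with logarithmic singularities. Write
$$
\m(P):=\int_{[0,1]^d}\log|P(e^{2\pi i s_1},\ldots,e^{2\pi i s_d})|\,ds
$$
for the \emph{Mahler measure} of a non-zero Laurent polynomial $P$.

\begin{question}\label{q:main}
Let $P\in\ovQ[X_1^{\pm1},\ldots,X_d^{\pm1}]$ be non-zero. Is it true that
$$
\lim_{N\to\infty}\frac1{N^d}\sum_{x\in\cX_N(\beta),\ P(x)\neq0}\log|P(x)|=\m(P)\,?
$$
\end{question}

When $N=q^n$, the set $\cX_N(\beta)$ is the $n$-th preimage of $\beta$ under the $q$-th power map of $\P^d$. Using Roth's theorem, Szpiro and Tucker \cite{ST} proved the corresponding statement for the preimages of a non-exceptional point under any rational map of $\P^1$ of degree at least two, at every place. Limits of this kind underlie finiteness theorems for integral torsion points \cite{BIR}, and they are the natural route to the conjectures on integral points in backward orbits and division groups studied in \cite{GI,HI,So}.

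Less is known in higher dimension. Chambert-Loir and Thuillier \cite{CT} proved logarithmic equidistribution of generic small points along divisors of height zero. For divisors of positive height it can fail, by an example of Autissier \cite{A}, so the special form of the points has to be used. Dimitrov \cite{D} answered Question~\ref{q:main} for $\beta=(1,\ldots,1)$ and integer polynomials, and indicated a second proof through work of Habegger \cite{H}. Both arguments bound $|P|$ from below outside a small set of exceptional points. The exceptions do no harm, because an $N$-torsion point has degree at most $N$, and so contributes only $O(N)$ to the sum by Liouville's inequality. For single Galois orbits of torsion points, Dimitrov and Habegger \cite{DH} obtained the limit when $P$ is essentially atoral, which is a restriction on how its zero set meets $(S^1)^d$.

In this paper we consider base points with multiplicatively independent coordinates, that is, points whose orbit under a power map is Zariski dense. Then $\cX_N(\beta)$ consists of boundedly many Galois orbits, and Liouville's inequality gives only $|P(x)|\geq\exp(-CN^d)$. A single point could therefore change the limit, and no exceptional set can be allowed. We answer Question~\ref{q:main} for all such $\beta$ with real coordinates, and so in particular for all such rational points.

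\subsection{Main results}

We call $\beta\in\G^d(\ovQ)$ \emph{admissible} if its coordinates are real and multiplicatively independent.

\begin{theorem}\label{thm:main}
Let $\beta\in\G^d(\ovQ)$ be admissible, and let $P\in\ovQ[X_1^{\pm1},\ldots,X_d^{\pm1}]$ be non-zero. Then $P$ has no zero in $\cX_N(\beta)$ for large $N$, and
$$
\lim_{N\to\infty}\frac1{N^d}\sum_{x\in\cX_N(\beta)}\log|P(x)|=\m(P).
$$
\end{theorem}

There is no condition on the zero set of $P$, and no value of $N$ is left out of the limit. The Diophantine content of Theorem~\ref{thm:main} is the following pointwise bound.

\begin{theorem}\label{thm:point}
Let $\beta$ and $P$ be as in Theorem~\ref{thm:main}, and let $\varepsilon>0$. Then for all large $N$ and all $x\in\cX_N(\beta)$,
$$
|P(x)|\geq\exp(-\varepsilon N^d).
$$
\end{theorem}

For rational base points we obtain the following arithmetic consequence.

\begin{corollary}\label{cor:norm}
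Let $\beta\in\G^d(\Q)$ have multiplicatively independent coordinates, and let $P\in\Z[X_1^{\pm1},\ldots,X_d^{\pm1}]$ be non-zero. Then, uniformly for $x\in\cX_N(\beta)$,
$$
\frac{\log|\mathrm{N}_{\Q(x)/\Q}(P(x))|}{[\Q(x):\Q]}\longrightarrow\m(P)\qquad(N\to\infty).
$$
In particular, if $\m(P)>0$, then $P(x)$ is an algebraic unit for only finitely many $x\in\bigcup_{N\geq1}\cX_N(\beta)$.
\end{corollary}

The condition $\m(P)>0$ holds unless $P$ is, up to sign and a monomial factor, a product of cyclotomic polynomials evaluated at monomials \cite{B}. The last assertion is a finiteness statement of the type conjectured in \cite{GI}, with no finite places excluded.

\begin{example}
By Smyth's evaluation of $\m(1+X_1+X_2)$ in \cite{Sm}, the norm of $1+2^{1/N}+3^{1/N}$ from $\Q(2^{1/N},3^{1/N})$ to $\Q$ has absolute value
$$
\exp\Big(\Big(\frac{3\sqrt3}{4\pi}L(2,\chi_{-3})+o(1)\Big)N^2\Big).
$$
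\end{example}

\begin{remark}
The proof uses both the reality and the independence of the coordinates of $\beta$. We do not answer Question~\ref{q:main} for other base points, and we do not treat finite places. Thus Corollary~\ref{cor:norm} is proved for units, and not for $S$-units with arbitrary $S$.
\end{remark}

\subsection{Proof strategy and outline of paper}

Write $x=\zeta\rho$, where $\zeta$ is a torsion point and $\rho_i=|\beta_i|^{1/N}$. If $P(\zeta\rho)$ is very small, then so is $\overline P(\zeta^{-1}\rho)$. Complex conjugation supplies a second equation in the same way in \cite{DH}; in our setting the two equations turn out to be independent without any hypothesis of atorality. Solving them for $\rho_1$ and $\rho_2$ produces algebraic numbers $r_1,r_2$ of degree $O(N^{d-1})$, with $r_i^N$ very close to $|\beta_i|$ for $i=1,2$. Either approximation alone is consistent with Liouville's inequality. Together they form an archimedean counterpart of the arithmetic unlikely intersections of Campagna and Dill \cite{CD}.

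After recalling some standard results in Section~\ref{sec:prelim}, we bound such simultaneous approximations in Section~\ref{sec:approx}. We regard $r_1,r_2$ as values of algebraic functions on a curve. Differentiation along the curve, in the manner of Stepanov's method (see \cite{HK}), turns two approximate equations into many, and these make an interpolation determinant small, as in \cite{L2}. Its non-vanishing comes from an argument modelled on Shidlovskii's lemma \cite{Sh}, provided that $(r_1^N,r_2^N)$ lies on no curve of small degree. Section~\ref{sec:free} gives two criteria for this condition, and Theorem~\ref{thm:point} is proved in Section~\ref{sec:point}.

In Section~\ref{sec:main} we truncate the logarithm and count the points at which $P$ is small, which yields Theorem~\ref{thm:main}. As in \cite{D}, the count uses the uniform Manin--Mumford theorem for tori. Corollary~\ref{cor:norm} is deduced in Section~\ref{sec:norm}.

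\section{Preliminaries}\label{sec:prelim}

We use multi-index notation for monomials, and write $\mu_N$ for the group of $N$-th roots of unity. For a number field $K$, let $K^c$ be the field generated over $K$ by all roots of unity.

\subsection{Heights}

For a place $v$ of a number field $K$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value, and let $n_v=[K_v:\Q_v]/[K:\Q]$. For a vector $\alpha$ with entries $\alpha_j\in K$, put
$$
\|\alpha\|_v:=\max\{1,\max_j|\alpha_j|_v\},\qquad h(\alpha):=\sum_v n_v\log\|\alpha\|_v .
$$
The product formula gives \emph{Liouville's inequality}
\begin{equation}\label{eq:Liouville}
\log|\alpha|\geq-[\Q(\alpha):\Q]\,h(\alpha)\qquad(\alpha\in\ovQ^*).
\end{equation}

\subsection{Radicals}

Let $b_1,\ldots,b_d$ be multiplicatively independent positive real numbers in a number field $K$, and let $\rho=(b_1^{1/N},\ldots,b_d^{1/N})$ be the vector of positive $N$-th roots.

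\begin{lemma}\label{lem:Kummer}
There is $c>0$, independent of $N$, with the following properties.
\begin{enumerate}
\item[(a)] The group $\Gal(K^c(\rho)/K^c)$ has index at most $1/c$ in $\mu_N^d$.
\item[(b)] If $u\in\Z^d$ and $u_i\neq0$, then $\rho^u$ has degree at least $cN/|u_i|$ over the field $K^c(\rho_j:j\neq i)$.
\item[(c)] No non-zero polynomial over $K^c$ with partial degrees less than $cN$ vanishes at $\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the standard boundedness theorem of Kummer theory; see for example \cite{PS}. By (a), the Galois group meets the $i$-th factor $\mu_N$ in a subgroup of order at least $cN$, which gives (b). Part (c) follows from (b), one variable at a time.
\end{proof}

\begin{lemma}\label{lem:exp}
Let $R$ be a non-zero Laurent polynomial in $d$ variables over $\C$. There is $C$ such that $|R(\rho)|\geq N^{-C}$ for all large $N$.
\end{lemma}

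\begin{proof}
The positive numbers $b^a$, $a\in\Z^d$, are distinct. So the entire function $s\mapsto R(b_1^s,\ldots,b_d^s)$ is not identically zero, and it vanishes to finite order at $s=0$.
\end{proof}

\subsection{Torsion points}

A \emph{torsion coset} is a translate of a connected algebraic subgroup by a torsion point. The next theorem is due to Laurent \cite{L1}; for the uniformity see \cite{BZ}.

\begin{theorem}\label{thm:MM}
Let $Z\subseteq\G^d$ be defined over $\ovQ$ by equations of degree at most $e$. Then the torsion points of $Z$ lie in a union of at most $C(d,e)$ torsion cosets contained in $Z$.
\end{theorem}

A sequence of points of an irreducible variety is \emph{generic} if each proper closed subset contains only finitely many of its terms. We need one case of Yuan's equidistribution theorem.

\begin{theorem}\label{thm:Yuan}
Let $\pi:W\to U$ be a finite \'etale cover of a dense open subset $U\subseteq\G^2$, defined over a number field $K$, with $W$ geometrically irreducible. Let $(w_n)$ be a generic sequence in $W(\ovQ)$ with each $\pi(w_n)$ a torsion point. Then the $\Gal(\ovQ/K)$-orbits of the $w_n$ equidistribute in $W(\C)$ with respect to the normalised pull-back of Haar measure on $(S^1)^2$.
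\end{theorem}

This is \cite[Theorem~3.1]{Y}, applied to the normalisation of $\P^2$ in $K(W)$ and the pull-back of $\mathcal O(1)$ with its canonical metric. This bundle is ample and semipositive, and the variety and the points $w_n$ have height zero.

\subsection{Vanishing sums in function fields}

We use the following weak form of the theorem of Brownawell and Masser \cite{BM}.

\begin{theorem}\label{thm:BM}
Let $\psi_1,\ldots,\psi_n$ be non-zero rational functions on a smooth projective curve of genus $g$ over $\ovQ$, with all zeros and poles in a finite set $S$. Suppose that $\psi_1+\cdots+\psi_n=0$ and that no non-empty proper subsum vanishes. Then $\deg(\psi_i/\psi_j)\leq n^2(|S|+2g)$ for all $i,j$.
\end{theorem}

\section{Simultaneous approximation along a curve}\label{sec:approx}

Fix an integer $B\geq2$. In this section and in \S\ref{subsec:alg}, $C$ denotes a positive constant depending only on $B$, which may change from line to line.

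\begin{definition}\label{def:datum}
Let $N\geq2$ and $1\leq A\leq N$ be integers. A \emph{datum of size} $(N,A)$ consists of a number field $F\subset\ovQ$, numbers $\theta,r_1,r_2\in\ovQ^*$ and polynomials $R_1,R_2\in F[t,Y]$ such that, for $i=1,2$:
\begin{enumerate}
\item[(i)] $R_i$ has degree at most $A$ in $t$ and degree $e_i\leq B$ in $Y$, and it has at most $B$ non-zero coefficients, each of height at most $B$;
\item[(ii)] $R_i(\theta,Y)$ has $e_i$ distinct non-zero roots, one of which is $r_i$;
\item[(iii)] $h(\theta)\leq B/N$, and $\Omega:=[F(\theta,r_1,r_2):F]\leq BN$.
\end{enumerate}
The datum is \emph{$\ell$-free} if no non-zero polynomial in $F[X_1,X_2]$ with partial degrees at most $\ell$ vanishes at $(r_1^N,r_2^N)$.
\end{definition}

\begin{prop}\label{prop:approx}
Let $L$ be an integer with $1\leq L\leq N$, and consider a $B^2L$-free datum of size $(N,A)$. Let $b_1,b_2\in F^*$ have height at most $B$, and suppose that no root of $R_1(\theta,Y)$ is an $N$-th root of $b_1$. Then $\eta:=\max_i|r_i^N/b_i-1|$ satisfies
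$$
-\log\eta\leq C\,[F:\Q]\left(\frac{\Omega N}{L}+L^4AN\log N\right).
$$
\end{prop}

Liouville's inequality gives the bound $C[F:\Q]\Omega N$, so the gain is the factor $1/L$.

\subsection{Set-up}\label{subsec:setup}

Let $\Delta\in F[t]$ be the product of the leading coefficients, constant coefficients and discriminants of $R_1$ and $R_2$ as polynomials in $Y$. Then $\deg\Delta\leq CA$ and $\Delta(\theta)\neq0$. The algebra
$$
\cA:=F(t)[Y_1,Y_2]/(R_1(t,Y_1),R_2(t,Y_2))
$$
is a product of fields, with $F(t)$-basis $Y^k$, $0\leq k_i<e_i$.

Put $F':=F(\theta,r_1,r_2)$. Let $y_i\in F'[[u]]$ be the power series with $y_i(0)=r_i$ and $R_i(\theta(1+u),y_i)=0$. Define
$$
\iota:\cA\to F'((u)),\qquad t\mapsto\theta(1+u),\quad Y_i\mapsto y_i .
$$
This map embeds one factor $\cA_1$ of $\cA$ and kills the others. Let $F_1$ be the algebraic closure of $F$ in $\cA_1$, viewed inside $F'$ through $\iota$. Note that $[F_1:F]\leq[\cA_1:F(t)]\leq B^2$.

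Extend $\iota$ to a ring homomorphism
$$
J:\cA[X_1,X_2]\to F'((u)),\qquad X_i\mapsto(y_i/r_i)^N .
$$
The derivation $\partial=d/dt$ extends uniquely to $\cA$. We extend it to $\cA[X_1,X_2]$ by $\partial X_i=NX_i\,\partial Y_i/Y_i$, so that $J\circ\partial=\theta^{-1}(d/du)\circ J$.

\subsection{An interpolation lemma}

Let $V$ be the free $F[t]$-module with basis $Y^kX^\lambda$, where $0\leq k_i<e_i$ and $0\leq\lambda_i\leq L$. The \emph{degree} of an element of $V$ is the largest degree of its coordinates. Let $V_D$ be the $F$-space of elements of degree at most $D$.

\begin{lemma}\label{lem:interp}
Suppose that the datum is $B^2L$-free, and let $T\geq1$. Then $J$ maps $V_D$ onto $\cJ:=F'[[u]]/(u^T)$ for some
$$
D\leq T\Omega/L^2+CL^2(\Omega+A).
$$
\end{lemma}

\begin{proof}
Let $g\in F[t]$ be the minimal polynomial of $\theta$. Then $\iota(g)$ has order $1$ in $u$, so by comparing dimensions we see that the image of $F[t]$ in $\cJ$ is $F(\theta)[[u]]/(u^T)$. The numbers $r^k$ span $F'$ over $F(\theta)$. By Nakayama's lemma, the $F[t]$-span of the $Y^k$ maps onto $\cJ$.

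The kernel $\cK$ of $V\to\cJ$ is thus a submodule of codimension $T\Omega$ over $F$. Put $n=(L+1)^2$ and $s=e_1e_2n$. Choose a reduced basis $p_1,\ldots,p_s$ of $\cK$, that is, one whose leading coefficient vectors are linearly independent. Order it so that the degrees satisfy $d_1\leq\cdots\leq d_s$. Then
$$
\deg\sum_j q_jp_j=\max_j(\deg q_j+d_j)\quad(q_j\in F[t]),\qquad\sum_jd_j=T\Omega .
$$
It follows that $\cK\cap V_{d_s}$ has codimension $T\Omega$ in $V_{d_s}$. So we may take $D=d_s$, and it remains to bound $d_s$.

For some $\kappa\leq C$, the operators $\Delta^\kappa\partial$, $\Delta^\kappa Y_1$ and $\Delta^\kappa Y_2$ preserve $V$ and raise degrees by at most $CA$. Hence $g\Delta^\kappa\partial$, $\Delta^\kappa Y_1$ and $\Delta^\kappa Y_2$ preserve $\cK$ and raise degrees by at most $\gamma:=\Omega+CA$.

Suppose that $d_{j+1}>d_j+\gamma$ for some $j<s$. Then these operators send $p_1,\ldots,p_j$ into their own span. So the $F(t)$-span $\cS$ of $p_1,\ldots,p_j$ is an $\cA$-submodule of $V\otimes F(t)=\cA^n$, and it is stable under $\partial$.

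We claim that $J(\cS)=0$. Otherwise, repeated application of $\Delta^\kappa\partial$ gives $p\in\cS\cap V$ such that $J(p)$ has non-zero constant term. The image of $\cS\cap V$ in $\cJ$ is stable under multiplication by $t$ and the $\Delta^\kappa Y_i$, which generate $\cJ$ as an $F$-algebra. It is therefore an ideal containing a unit, and $\cS\cap\cK$ has codimension $T\Omega$ in $\cS\cap V$. As $p_1,\ldots,p_j$ is a basis of $\cS\cap\cK$, the vector $p_1\wedge\cdots\wedge p_j$ is divisible by a polynomial of degree $T\Omega$. This forces $d_1+\cdots+d_j\geq T\Omega$, and so $d_{j+1}=0$, a contradiction.

Next we claim that $j\leq s-n$. If not, the $\cA$-module $\cS$ contains a non-zero element $\sum_\lambda p_\lambda X^\lambda$ with all $p_\lambda\in\cA_1$. Then
$$
\sum_\lambda\iota(p_\lambda Y^{N\lambda})\,r^{-N\lambda}=0 .
$$
The extension $\cA_1/F_1$ is regular, so $\iota(\cA_1)$ and $F'$ are linearly disjoint over $F_1$. Hence the numbers $r^{-N\lambda}$ are linearly dependent over $F_1$. Multiplying by $(r_1r_2)^{NL}$ gives a non-zero polynomial over $F_1$ of partial degrees at most $L$ which vanishes at $(r_1^N,r_2^N)$. Its norm to $F$ contradicts $B^2L$-freeness.

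Thus $d_{j+1}\leq d_j+\gamma$ whenever $j>s-n$. Since $nd_{s-n+1}\leq T\Omega$, we obtain $d_s\leq T\Omega/n+n\gamma$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:approx}}

We may assume that $\eta\leq1/L$. Put $T=\lceil L^4AN/\Omega\rceil$, so that $T\Omega\leq CL^4AN$. Lemma~\ref{lem:interp} then gives $D\leq CL^2AN$. Let $E$ be the $F$-span of the monomials
\begin{equation}\label{eq:monomials}
t^jY^kX^\lambda,\qquad 0\leq j\leq D+AN,\quad 0\leq k_i<e_i,\quad 0\leq\lambda_i\leq L+B .
\end{equation}
Define a homomorphism of $\cA$-algebras by
$$
\ev:\cA[X_1,X_2]\to\cA,\qquad X_i\mapsto Y_i^N/b_i .
$$

\emph{Step 1: a non-zero determinant.} The polynomial
$$
G(t,X_1):=\Res_Y(R_1(t,Y),\,b_1X_1-Y^N)
$$
has degree at most $AN$ in $t$ and degree $e_1$ in $X_1$. It satisfies $\ev(G)=0$, while $G(\theta,1)\neq0$ by hypothesis. So $GV_D$ lies in $E\cap\ker(\ev)$, and $J(G)$ is a unit in $\cJ$. Hence
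\begin{equation}\label{eq:onto}
J \text{ maps } E\cap\ker(\ev) \text{ onto } \cJ .
\end{equation}

We consider two families of linear forms on $E$, written as rows indexed by the monomials \eqref{eq:monomials}.

The \emph{jet rows} send $p$ to $\sigma([u^\mu]J(p))$. Here $[u^\mu]$ denotes the coefficient of $u^\mu$, where $0\leq\mu<T$, and $\sigma$ runs over the $F$-embeddings of $F'$ into $\ovQ$. There are $T\Omega$ such rows.

Let $a_i\in F[t]$ be the leading coefficient of $R_i$, and put $H=(L+B)N+B$. For $p\in E$, the element $(a_1a_2)^H\ev(p)$ is an $F$-linear combination of the $t^jY^k$ with $j\leq CL^2AN$. The \emph{evaluation rows} are a maximal linearly independent set among the coefficients of this combination. There are at most $CL^2AN$ of them, and their common kernel is $E\cap\ker(\ev)$.

By \eqref{eq:onto}, all these rows together are linearly independent. Choose a non-zero maximal minor $\delta$, of size $S\leq CL^4AN$. The group $\Gal(\ovQ/F)$ permutes the rows, so $\delta^2\in F$.

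\emph{Step 2: heights of the rows.} Multiplication by $a_iY_i$ on $\cA$ is given by a matrix whose non-zero entries are, up to sign, coefficients of $R_i$ with respect to $Y$. Each of these is a polynomial in $t$ with at most $B$ terms. Taking at most $2H$ products, we find that every evaluation row has height at most $CLN$.

For the jet rows, write $y_i=r_i(1+w_i)$. By (i) and (iii), the numbers $r_i$ and $\theta^j$ with $j\leq A$ have height at most $C$. After division by $r_i(\partial R_i/\partial Y)(\theta,r_i)$, the equation for $w_i$ reads
$$
\sum_{j,k}\gamma_{ijk}(1+u)^j(1+w_i)^k=0,
$$
with at most $B$ non-zero coefficients $\gamma_{ijk}$, each of height at most $C$. Let $\kappa_v=\|(\gamma_{ijk})\|_v$. Expanding, we get
$$
w_i=\sum_{2p+q\geq2}\alpha_{pq}u^pw_i^q,
$$
where $|\alpha_{pq}|_v\leq\kappa_v$ at finite places and $|\alpha_{pq}|_v\leq\kappa_vA^pB^{q+1}$ at infinite places.

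At a finite place, induction on $\mu$ gives $|[u^\mu]w_i|_v\leq\kappa_v^{2\mu-1}$ for $\mu\geq1$. At an infinite place, the same induction gives $|[u^\mu]w_i|_v\leq\kappa_v^{2\mu-1}A^\mu\,[u^\mu]w$, where $w$ is the solution of $w=\sum_{2p+q\geq2}B^{q+1}u^pw^q$ with $w(0)=0$. This series converges by the implicit function theorem. In all cases
$$
|[u^\mu]w_i|_v\leq\Theta_v^\mu,\qquad
\Theta_v:=\begin{cases}\kappa_v^2,&v\text{ finite},\\ CA\kappa_v^2,&v\text{ infinite}.\end{cases}
$$
Now
$$
J(t^jY^kX^\lambda)=\theta^jr^k(1+u)^j(1+w_1)^{k_1+N\lambda_1}(1+w_2)^{k_2+N\lambda_2}.
$$
Apart from $\theta^jr^k$, this is a product of at most $N^C$ series majorised by $(1-\Theta_vu)^{-1}$. The coefficient of $u^\mu$ in such a product is at most $\Theta_v^\mu$ at finite places, and at most $(N^C\Theta_v)^\mu$ at infinite places. Therefore each jet row has height at most
$$
(D+AN)h(\theta)+CT\log N\leq CL^2A+CT\log N .
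$$

\emph{Step 3: the distinguished place.} For a monomial $p=t^jY^kX^\lambda$ as in \eqref{eq:monomials},
$$
\iota(\ev(p))=(r_1^N/b_1)^{\lambda_1}(r_2^N/b_2)^{\lambda_2}J(p),
$$
and the scalar factor differs from $1$ by at most $CL\eta$. The form $p\mapsto[u^\mu]\iota(\ev(p))$ is a linear combination of evaluation rows. Subtract it from the jet row with $\sigma=\mathrm{id}$ and the same $\mu$, for each $\mu<T$. This leaves $\delta$ unchanged, so
\begin{equation}\label{eq:small}
|\delta|\leq(CL\eta)^T\,S!\prod_{\text{rows}}\|\text{row}\|
\end{equation}
for the complex absolute value.

Let $F''$ be a Galois closure of $F'/F$. Both sides of \eqref{eq:small} are unchanged when $\Gal(F''/F)$ acts on $\delta$ and the rows. So \eqref{eq:small} holds at all places of $F''$ above the place given by $F\subset\C$, and these have total weight at least $1/[F:\Q]$. At the remaining places it holds without the factor $(CL\eta)^T$, and at finite places without $S!$ as well. The product formula and Step 2 now give
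$$
\frac{-T\log(CL\eta)}{[F:\Q]}\leq\log S!+CL^3AN^2+CT\Omega\,(L^2A+T\log N).
$$
Divide by $T$, and use $T\geq L^4AN/\Omega$, $T\Omega\leq CL^4AN$ and $\Omega\leq BN$. This proves the proposition. \qed

\section{Criteria for freeness}\label{sec:free}

\subsection{Curves of small degree}\label{subsec:alg}

When $A$ is small, freeness follows from a bound for the common zeros of two functions on a curve. The argument is a form of Stepanov's method, and it is close in spirit to the estimates for greatest common divisors of Corvaja and Zannier \cite{CZ}.

\begin{lemma}\label{lem:freeA}
Let $\ell\geq1$. There is $C_1=C_1(B,\ell)$ with the following property. Consider a datum of size $(N,A)$ with $N\geq C_1$, and a positive integer $M$ with
$$
\theta^M\in F,\qquad[F(\theta):F]\geq M/B,\qquad AN/M\leq BN^{1/10}.
$$
If the datum is not $\ell$-free, then there are $j\in\Z$ and $\lambda\in\Z^2$, with $|j|\leq C_1A$ and $0<|\lambda|\leq C_1$, such that $\theta^jr^\lambda$ has degree at most $B^2$ over $F$.
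\end{lemma}

\begin{proof}
The hypotheses give $N^{9/10}/B\leq M\leq B^2N$ and $A\leq CN^{1/10}$. Let $\Gamma\in F[X_1,X_2]$ be non-zero, of partial degrees at most $\ell$, with $\Gamma(r_1^N,r_2^N)=0$.

Let $\cC$ be the smooth projective curve over $F_1$ with function field $\cA_1$. It is geometrically irreducible, and we work on it over $\ovQ$. We have $\deg t\leq B^2$ and $\deg Y_i\leq CA$. Let $S$ be the set of points above $t=0$, $t=\infty$ and the zeros of $\Delta$. Outside $S$, the functions $t,Y_1,Y_2$ and the form $dt/t$ have no zeros or poles. Both $|S|$ and the genus of $\cC$ are at most $CA$, and hence so is the degree of the effective divisor
$$
E:=\sum_{\p\in S}(1+\ord_\p(dt/t))\,\p .
$$
Put $f_0=(t/\theta)^M$, $f_1=Y_1^N$ and $f_2=Y_2^N$. The point of $\cC$ defined by $\iota$ has at least $M/B^3$ conjugates $\p$ over $F_1$. These lie outside $S$ and satisfy
\begin{equation}\label{eq:common}
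f_0(\p)=1,\qquad\Gamma(f_1(\p),f_2(\p))=0 .
\end{equation}

Let $k\geq4\ell$ be an integer, to be chosen in terms of $B$ and $\ell$. Put
$$
k_0=\lceil kAN/M\rceil,\qquad n=(k_0+1)(k+1)^2,\qquad T=\left\lfloor\frac{(k_0+1)(k+1)}{4\ell}\right\rfloor .
$$
Then $k_0k/(8\ell)\leq T\leq n\leq Ck^3N^{1/10}$. Let $\nu$ run over the $n$ integer points of $[0,k_0]\times[0,k]^2$. With $\mathfrak d=t\,d/dt$, set $\alpha_{\nu j}=f^\nu\mathfrak d^j(f^{-\nu})$. By induction on $j$, the poles of $\alpha_{\nu j}$ are bounded by $jE$.

Modulo the ideal $I=(X_0-1,\Gamma)$, the monomials $X^\nu$ span a space of dimension at most $2\ell(k+1)$. So the conditions
\begin{equation}\label{eq:system}
\sum_\nu c_\nu\alpha_{\nu j}X^\nu\equiv0\pmod I\qquad(0\leq j<T)
\end{equation}
amount to at most $n/2$ linear equations in $n$ unknown functions $c_\nu$. By Cramer's rule there is a non-zero solution with poles bounded by $nTE$. Put $\psi_\nu=c_\nu f^\nu$ and $\Psi=\sum_\nu\psi_\nu$.

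Let $\p\notin S$ satisfy \eqref{eq:common}, and put $h_\nu=f^\nu(\p)f^{-\nu}$. Substituting $X=f(\p)$ in \eqref{eq:system} gives $\sum_\nu\psi_\nu\mathfrak d^jh_\nu=0$ for $j<T$. By the Leibniz rule and induction on $i$,
$$
\sum_\nu(\mathfrak d^i\psi_\nu)(\mathfrak d^jh_\nu)=0\qquad(i+j<T).
$$
Take $j=0$ and evaluate at $\p$, where $h_\nu=1$. This shows that $\Psi$ vanishes to order at least $T$ at $\p$. If $\Psi\neq0$, it follows that
$$
TM/B^3\leq\deg\Psi\leq CnTA+Ck_0M+CkNA\leq CnTA+Ck_0M,
$$
and so $M\leq Ck^3N^{1/5}+C\ell M/k$. Fix $k$ so large that the last term is at most $M/2$. For large $N$ we reach a contradiction. Hence $\Psi=0$.

Apply Theorem~\ref{thm:BM} to a minimal vanishing sum of non-zero $\psi_\nu$. These functions have at most $Cn^3A$ zeros and poles in total, and each $c_\nu$ has degree at most $Cn^2A$. We obtain $\nu\neq\nu'$ with
\begin{equation}\label{eq:lowdeg}
\deg f^{\nu-\nu'}\leq Cn^5A\leq Ck^{15}N^{3/5}.
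\end{equation}
Write $\nu-\nu'=(\nu_0,\lambda')$ with $\lambda'\in\Z^2$. Since $\deg f_0\geq M$, we have $\lambda'\neq0$ for large $N$.

Let $\p_0$ be a zero of $t$, of order $a\leq B^2$. Put $j=-\ord_{\p_0}Y^{\lambda'}$ and $\lambda=a\lambda'$, so that $\phi=t^jY^\lambda$ has order $0$ at $\p_0$. Then $f^{a(\nu-\nu')}$ is a constant multiple of $t^w\phi^N$ for some integer $w$. Comparing orders at $\p_0$ gives $|w|\leq\deg f^{\nu-\nu'}$. Therefore $N\deg\phi\leq2B^2\deg f^{\nu-\nu'}$. By \eqref{eq:lowdeg}, $\phi$ is constant for large $N$, and so it lies in $F_1$. Its value is $\theta^jr^\lambda$, and we have $|j|\leq CkA$ and $0<|\lambda|\leq Ck$.
\end{proof}

\subsection{Generic torsion points}

The second criterion places no restriction on $A$, and uses equidistribution instead.

\begin{lemma}\label{lem:freeB}
Let $U\subseteq\G^2$ be a dense open set, and let $W\subseteq U\times\G^2$ be a geometrically irreducible closed subvariety, finite and \'etale over $U$, all defined over a number field $K$. Suppose that no monomial $Y^\lambda$, $\lambda\neq0$, in the last two coordinates is constant on $W$. Let $(\zeta,r)=(\zeta_N,r_N)$ be a generic sequence in $W(\ovQ)$, indexed by an infinite set of positive integers $N$, with $\zeta$ torsion and $r\in\R^2$. Let $\ell\geq1$. Then for large $N$, no non-zero polynomial in $K[X_1,X_2]$ with partial degrees at most $\ell$ vanishes at $(r_1^N,r_2^N)$.
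\end{lemma}

\begin{proof}
The involution $(z,y)\mapsto(\overline z^{\,-1},\overline y)$ fixes a Zariski dense subset of $W(\C)$, so it preserves the Zariski closure of $W(\C)$. Near any term of the sequence, $W(\C)$ is the graph of a holomorphic map $z\mapsto y(z)$. This map must then be real on a small open disc $O$ in $(S^1)^2$.

Write $\operatorname{Log}y=(\log|y_1|,\log|y_2|)$. For $\lambda\in\Z^2\setminus\{0\}$, the real analytic function $\lambda\cdot\operatorname{Log}y(z)$ is not constant on $O$. Otherwise the real function $y(z)^\lambda$ would be constant on $O$, and then $Y^\lambda$ would be constant on $W$. So $\operatorname{Log}y(O)$ is not contained in a finite union of lines of rational direction.

Suppose that polynomials $\Gamma_N$ as in the statement exist for infinitely many $N$. Let $(\zeta',r')$ be a conjugate of $(\zeta,r)$ over $K$. The two largest terms of the vanishing sum $\Gamma_N(r_1'^N,r_2'^N)$ have absolute values within a factor $(\ell+1)^2$ of each other. Hence $\operatorname{Log}r'$ is within $O(1/N)$ of one of at most $(\ell+1)^4$ lines. These lines depend only on $\Gamma_N$, and their directions lie in a fixed finite set of rational directions.

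Pass to a subsequence along which each line converges or leaves every compact set. Choose $z\in O$ such that $\operatorname{Log}y(z)$ is on none of the limit lines. Then a small neighbourhood of $(z,y(z))$ in $W(\C)$ contains no conjugate of $(\zeta,r)$ for large $N$. This contradicts Theorem~\ref{thm:Yuan}.
\end{proof}

\section{Proof of Theorem~\ref{thm:point}}\label{sec:point}

We may assume that $P$ is an irreducible polynomial and not a monomial. Put $b_i=|\beta_i|$ and $\rho_i=b_i^{1/N}$. Each $x\in\cX_N(\beta)$ has the form $\zeta\rho$ with $\zeta\in\mu_{2N}^d$. Let $K$ be a number field, stable under complex conjugation, which contains the $b_i$ and the coefficients of $P$. By Lemma~\ref{lem:Kummer}(c), $P(x)\neq0$ for large $N$.

If $d=1$, then up to a scalar $P=X-\alpha$, and Lemma~\ref{lem:exp} gives
\begin{equation}\label{eq:d1}
|x-\alpha|\geq\big|\rho-|\alpha|\big|\geq N^{-C}.
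\end{equation}
So let $d\geq2$, and suppose that $|P(\zeta\rho)|<\exp(-\varepsilon N^d)$ for an infinite sequence of pairs $(N,\zeta)$ with $N\to\infty$. We pass to subsequences freely and take $N$ large. Implied constants are independent of $N$.

Call a quantity \emph{negligible} if its absolute value is at most $\exp(-cN^d)$ for some fixed $c>0$. By \eqref{eq:Liouville},
\begin{equation}\label{eq:negl}
\text{a negligible algebraic number of height $O(1)$ and degree $o(N^d)$ is zero.}
\end{equation}

\subsection{The second equation}

The differences of the exponents of $P$ span a lattice of rank $d$. Otherwise $P(x)$ divided by a suitable monomial would have degree $O(N^{d-1})$, contrary to \eqref{eq:negl}. In particular, $P$ involves every variable. By Lemma~\ref{lem:exp}, the point $\zeta$ takes each value only finitely often.

The irreducible polynomials $P(\zeta Y)$ and $\overline P(\zeta^{-1}Y)$ take conjugate values at the real point $\rho$, so both values are negligible. If the two polynomials are proportional, then $\zeta^{2(a-a')}$ is determined by $P$ for all exponents $a,a'$ of $P$. This confines $\zeta$ to a finite set. Hence they are coprime for large $N$.

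Put $s=(\zeta,\rho_3,\ldots,\rho_d)$, so that $[K(s):\Q]=O(N^{d-1})$. Take the resultant of our two polynomials with respect to $Y_2$, and substitute $Y_j=\rho_j$ for $j\geq3$. We obtain a polynomial $Q_1(s,Y_1)$, where $Q_1$ is a fixed Laurent polynomial over $K$. It is non-zero by Lemma~\ref{lem:Kummer}(c), and $Q_1(s,\rho_1)$ is negligible. By \eqref{eq:Liouville}, its leading coefficient has absolute value at least $\exp(-O(N^{d-1}))$. So it has a root $r_1$ with $r_1-\rho_1$ negligible. Exchanging the first two variables gives $Q_2$ and $r_2$ in the same way.

The numbers $r_i$ have bounded height and bounded degree over $K(s)$, and
\begin{equation}\label{eq:eta}
\eta:=\max_{i=1,2}|r_i^N/b_i-1|\quad\text{is negligible.}
\end{equation}

The Euclidean algorithm removes zero roots and repeated roots from a polynomial of bounded degree by one of finitely many universal formulas in its coefficients. Along a subsequence we therefore have fixed polynomials $S_i$ in $Y$, of degree $e_i$, whose coefficients are Laurent polynomials over $K$, such that $S_i(s,Y)$ has $e_i$ distinct non-zero roots, including $r_i$. By Lemma~\ref{lem:Kummer}(b), no root of $S_1(s,Y)$ is an $N$-th root of $b_1$.

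In each case below we construct a datum, with $B$ independent of $N$, in which $R_i(\theta,Y)$ is a non-zero multiple of $S_i(s,Y)$ and
\begin{equation}\label{eq:goal}
[F:\Q]\,\Omega=O(N^{d-1}),\qquad[F:\Q]\,A=O(N^{d-11/10}).
\end{equation}
We also show that for each fixed $\ell$ it is $\ell$-free when $N$ is large. Proposition~\ref{prop:approx} then gives
$$
\limsup_{N\to\infty}\frac{-\log\eta}{N^d}\leq\frac CL
$$
for every $L$, with $C$ independent of $L$. This contradicts \eqref{eq:eta} and proves the theorem.

\subsection{Dimension at least three}

Take
$$
F=K(\zeta,\rho_4,\ldots,\rho_d),\qquad\theta=\rho_3,\qquad R_i(t,Y)=S_i(\zeta,t,\rho_4,\ldots,\rho_d,Y).
$$
This is a datum with $A=O(1)$ and $[F:\Q]=O(N^{d-2})$, so \eqref{eq:goal} holds. By Lemma~\ref{lem:Kummer}(b), Lemma~\ref{lem:freeA} applies with $M=N$.

If the datum is not $\ell$-free, we obtain bounded $j$ and $\lambda\neq0$ such that $\rho_3^jr^\lambda$ has bounded degree over $F$. The difference
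$$
\rho_1^{\lambda_1}\rho_2^{\lambda_2}\rho_3^j-\rho_3^jr^\lambda
$$
is negligible and has bounded height. Its first term is an $N$-th root of an element of $K$, so its degree is $O(N[F:\Q])=O(N^{d-1})$. It vanishes by \eqref{eq:negl}, and this contradicts Lemma~\ref{lem:Kummer}(b).

\subsection{Dimension two}

Let $M_0\leq2N$ be the order of $\zeta$, so that $K(s)=K(\mu_{M_0})$. The number $r_1-\rho_1$ is non-zero and negligible, with bounded height and degree $O(\varphi(M_0)N)$. By \eqref{eq:Liouville},
\begin{equation}\label{eq:phi}
\varphi(M_0)\gg N .
\end{equation}
Also, $r_i-\overline{r_i}$ is negligible and has degree $O(N)$. So $r_1$ and $r_2$ are real, by \eqref{eq:negl}.

Given a primitive vector $u_0\in\Z^2$, complete it to a basis $u_0,v_0$ of $\Z^2$. Let $a',a$ be the dual basis, so that $|a|=|u_0|$. With $\omega=\zeta^{u_0}$ and $\theta=\zeta^{v_0}$ we have $\zeta_j=\omega^{a_j'}\theta^{a_j}$. Put
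\begin{equation}\label{eq:datum2}
F=K(\omega),\qquad R_i(t,Y)=t^{A'}S_i(\omega^{a_1'}t^{a_1},\omega^{a_2'}t^{a_2},Y),
\end{equation}
where $A'=O(|u_0|)$ is chosen to clear negative exponents. If $|u_0|=o(N)$, this is a datum with $A=O(|u_0|)$ and $[F:\Q]\Omega=O(N)$.

To choose $u_0$, consider the lattice $\Lambda=\{u\in\Z^2:\zeta^u=1\}$. The quotient $\Z^2/\Lambda$ is cyclic of order $M_0$. Let $u$ be a shortest non-zero vector of $\Lambda$. We may assume that one of the following cases holds along the whole sequence.

\emph{Case 1: $|u|\leq N^{1/10}$.} Write $u=qu_0$ with $u_0$ primitive and $q\geq1$. Then $\omega$ has order $q$, and $[F:\Q]A=O(|u|)$, so \eqref{eq:goal} holds. Put $M=M_0/q$. Then $\theta^M\in\mu_q\subset F$, and by \eqref{eq:phi},
$$
[F(\theta):F]\gg\varphi(M_0)/q\gg M,\qquad AN/M\ll|u|\leq N^{1/10}.
$$
So Lemma~\ref{lem:freeA} applies.

If the datum is not $\ell$-free, some $\theta^jr^\lambda$ with $\lambda\neq0$ bounded has bounded degree over $F$. Since $F$ is stable under complex conjugation, the same is true of $r^{2\lambda}=|\theta^jr^\lambda|^2$. Then $\rho^{2\lambda}-r^{2\lambda}$ is negligible, of bounded height and of degree $O(qN)$. It vanishes by \eqref{eq:negl}, contrary to Lemma~\ref{lem:Kummer}(b).

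\emph{Case 2: $|u|>N^{1/10}$.} Complete $u$ to a reduced basis $u,v$ of $\Lambda$. Then $|u|\ll N^{1/2}$ and $|v|\ll N^{9/10}$. A prime dividing a vector $v+ju$ must divide $M_0$. As $\Z^2/\Lambda$ is cyclic, no prime divides both $u$ and $v$. So each prime $p\mid M_0$ excludes at most one class of $j$ modulo $p$. By inclusion and exclusion, $u_0=v+ju$ is primitive for some $0\leq j\leq N^{o(1)}$. With this choice, \eqref{eq:datum2} has $F=K$ and $A=O(N^{9/10})$, so \eqref{eq:goal} holds.

Since $|u|\to\infty$, Theorem~\ref{thm:MM} shows that the sequence of points $\zeta$ is generic in $\G^2$. Let $U\subseteq\G^2$ be the open set on which each $S_i$ has $e_i$ distinct non-zero roots. The equations $S_1(z,Y_1)=S_2(z,Y_2)=0$ define a finite \'etale cover of $U$. Along a subsequence, $(\zeta,r)$ is a generic sequence in one geometric component $W$ of this cover.

If some $Y^\lambda$ with $\lambda\neq0$ were equal to a constant $c_0$ on $W$, then $\rho^\lambda-c_0$ would be negligible, contrary to Lemma~\ref{lem:exp}. So Lemma~\ref{lem:freeB} applies over a finite extension of $K$ over which $W$ is defined. It shows that the datum is $\ell$-free for large $N$. This completes the proof of Theorem~\ref{thm:point}. \qed

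\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Both sides of the limit formula are additive under multiplication of polynomials. So we again assume that $P$ is an irreducible polynomial and not a monomial. We have already seen that $P$ has no zero in $\cX_N=\cX_N(\beta)$ for large $N$. For $\tau\geq0$, put
$$
\Sigma(\tau):=\{x\in\cX_N:|P(x)|<e^{-\tau}\}.
$$
We estimate the size of this set in three ranges of $\tau$.

\begin{lemma}\label{lem:count}
Let $R\in\C[X_1,\ldots,X_k]$ have partial degrees at most $e$ and a coefficient of absolute value at least $1$. Let $\cX=x_0\mu_N^k$, where the coordinates of $x_0$ have absolute values in $[1/2,2]$. Then for $0<\delta\leq1$,
$$
\#\{x\in\cX:|R(x)|<\delta\}\leq C(\delta^c+N^{-1})N^k,
$$
where $C,c>0$ depend only on $k$ and $e$.
\end{lemma}

\begin{proof}
Let $k=1$. For $|x|\leq2$ we have $|R(x)|\gg\prod|x-\alpha|$, the product being over the roots with $|\alpha|\leq3$. So the points in question lie in at most $e$ discs of radius $O(\delta^{1/e})$, and each such disc contains $O(\delta^{1/e}N+1)$ points of $\cX$.

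In general, view $R$ as a polynomial in $X_k$. By induction, it has a coefficient of absolute value at least $\delta^{1/2}$ at all but $O((\delta^{c/2}+N^{-1})N^{k-1})$ of the points $(x_1,\ldots,x_{k-1})$. Apply the case $k=1$ at each of the other points.
\end{proof}

\begin{lemma}\label{lem:middle}
We have $|\Sigma(\sqrt N)|=o(N^{d-1})$.
\end{lemma}

\begin{proof}
For $d=1$ the set is empty for large $N$, by \eqref{eq:d1}. Let $d\geq2$. Introduce new variables $Z=(Z_1,\ldots,Z_d)$, and let $P^*(Z,X)=X^e\overline P(Z_1/X_1,\ldots,Z_d/X_d)$, where $e$ is the vector of partial degrees of $P$. Then $P$ does not divide $P^*$, since for any zero $x\in\G^d$ of $P$ the polynomial $P^*(Z,x)$ is non-zero.

If $P$ involves $X_i$, let $R_i=\Res_{X_i}(P,P^*)$. Otherwise let $R_i=P$. In both cases $R_i$ is non-zero and does not involve $X_i$. Every $x\in\cX_N$ satisfies $\overline x=\rho^2/x$. Hence
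$$
|R_i(\rho^2,x)|\ll e^{-\sqrt N}\qquad(x\in\Sigma(\sqrt N)).
$$
By Lemma~\ref{lem:exp}, the polynomial $R_i(\rho^2,X)$ has a coefficient of absolute value at least $N^{-C}$. So by Lemma~\ref{lem:count}, the projection of $\Sigma(\sqrt N)$ which forgets $x_i$ has $O(N^{d-2})$ elements.

The Loomis--Whitney inequality \cite{LW} bounds $|\Sigma(\sqrt N)|^{d-1}$ by the product of the sizes of these $d$ projections. Since $d(d-2)<(d-1)^2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:deep}
There is $C_0=C_0(P)$ such that for every $\varepsilon>0$, all large $N$ and $0\leq k<d$,
$$
|\Sigma(C_0N+\varepsilon N^{d-k})|\leq C_0N^{k-1}.
$$
In particular, this set is empty when $k=0$.
\end{lemma}

\begin{proof}
Write $P=\sum_{a\in I}c_aX^a$ with all $c_a\neq0$. Fix $x_0\in\cX_N$. Put $v(\omega)=(\omega^a)_{a\in I}$ and $\Phi(v)=\sum_ac_ax_0^av_a$, so that $P(x_0\omega)=\Phi(v(\omega))$. Let $\tau=C_0N+\varepsilon N^{d-k}$, and let $\cL$ be the $\C$-span of the vectors $v(\omega)$ with $x_0\omega\in\Sigma(\tau)$.

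Choose a basis of $\cL$ among these vectors. A non-zero maximal minor of this basis has bounded height and lies in $\Q(\mu_N)$. By \eqref{eq:Liouville}, its absolute value is at least $e^{-O(N)}$. If $C_0$ is large enough, Cramer's rule gives
\begin{equation}\label{eq:Phi}
|\Phi(v)|\leq\exp(-\varepsilon N^{d-k})\qquad\text{for all } v\in\cL \text{ with } \max_a|v_a|\leq1 .
\end{equation}

The algebraic set $Z=\{\omega\in\G^d:v(\omega)\in\cL\}$ is defined by equations of bounded degree. By Theorem~\ref{thm:MM}, $Z\cap\mu_N^d$ is covered by a bounded number of cosets $\omega_0H\subseteq Z$, with $\omega_0\in\mu_N^d$ and $H$ a subtorus. Each contains $N^{\dim H}$ points of $\mu_N^d$. So it suffices to show that $\dim H<k$ for all of them.

Suppose that $\dim H\geq k$. Partition $I$ according to the character which $a$ induces on $H$, and let $I'$ be one of the classes. By the linear independence of characters, $\cL$ contains the vector with entries $\omega_0^a$ for $a\in I'$ and $0$ elsewhere. By \eqref{eq:Phi}, the polynomial $P'=\sum_{a\in I'}c_aX^a$ satisfies
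$$
|P'(x_0\omega_0)|\leq\exp(-\varepsilon N^{d-k}).
$$
There are only finitely many possibilities for $P'$. Up to a monomial factor, each is a non-zero Laurent polynomial in $X^{u_1},\ldots,X^{u_{d'}}$, where the $u_j$ are linearly independent and $d'\leq d-k$. The case $d'=0$ is clearly impossible for large $N$. If $d'\geq1$, the point $(\beta^{u_1},\ldots,\beta^{u_{d'}})$ is admissible, and we contradict Theorem~\ref{thm:point} in dimension $d'$.
\end{proof}

These estimates control the error made in truncating the logarithm. For $\tau_0>0$, let $\phi_{\tau_0}:=\max\{\log|P|,-\tau_0\}$.

\begin{prop}\label{prop:trunc}
There are $C,c>0$ such that for all $\tau_0>0$,
$$
\limsup_{N\to\infty}\frac1{N^d}\sum_{x\in\cX_N}\big(\phi_{\tau_0}(x)-\log|P(x)|\big)\leq Ce^{-c\tau_0}.
$$
\end{prop}

\begin{proof}
The sum equals $\int_{\tau_0}^\infty|\Sigma(\tau)|\,d\tau$. Let $0<\varepsilon<1$. By Lemma~\ref{lem:count}, the range $\tau\leq\sqrt N$ contributes $O((e^{-c\tau_0}+N^{-1/2})N^d)$. By Lemma~\ref{lem:middle}, the range $\sqrt N\leq\tau\leq C_0N+\varepsilon N$ contributes $o(N^d)$. By Lemma~\ref{lem:deep}, each range
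$$
C_0N+\varepsilon N^{d-k}\leq\tau\leq C_0N+\varepsilon N^{d-k+1}\qquad(1\leq k<d)
$$
contributes at most $C_0\varepsilon N^d$, and larger $\tau$ contribute nothing. Now let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $\phi_{\tau_0}$ is continuous, so its average over $\cX_N$ tends to its integral over $(S^1)^d$. By monotone convergence, this integral tends to $\m(P)$ as $\tau_0\to\infty$. Proposition~\ref{prop:trunc} completes the proof.
\end{proof}

\section{Norms and units}\label{sec:norm}

\begin{proof}[Proof of Corollary~\ref{cor:norm}]
Choose any $x\in\cX_N(\beta)$ for each $N$, and let $O_N\subseteq\cX_N(\beta)$ be its Galois orbit over $\Q$. The quantity in the corollary is the average of $\log|P|$ over $O_N$.

By Lemma~\ref{lem:Kummer}(a), $O_N$ is stable under a subgroup of $\mu_N^d$ of bounded index. Hence $|O_N|\gg N^d$. Each non-trivial character of $\G^d$ is non-trivial on this subgroup for large $N$, so the sets $O_N$ equidistribute with respect to Haar measure on $(S^1)^d$.

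The summands in Proposition~\ref{prop:trunc} are non-negative. Since $|O_N|\gg N^d$, that proposition remains true for averages over $O_N$, with a larger constant $C$. Arguing as in the proof of Theorem~\ref{thm:main} for each irreducible factor of $P$ over $\ovQ$, we find that the average of $\log|P|$ over $O_N$ tends to $\m(P)$.

If $P(x)$ is a unit, this average is $0$. When $\m(P)>0$ this bounds $N$, which leaves only finitely many points $x$.
\end{proof}

\end{document}
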